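\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Strong competition with unequal diffusion]{Strong competition with unequal diffusion rates: \\ failure of unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the strong competition limit of a parabolic Lotka--Volterra system for two populations that differ only in their diffusion rates. For steady states, and for the evolution problem with equal rates, the populations fill the habitat and are separated by a thin free boundary. We prove that this is false for the evolution problem with unequal rates. With a smooth and arbitrarily small growth rate, both densities can vanish in a half-space for all times without vanishing identically. This happens for every pair of distinct rates in dimension $n\ge3$, and for every pair of distinct and sufficiently close rates in the plane. In the latter case, every habitat carries time-periodic solutions with compact support, for a suitable smooth growth rate.
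\end{abstract}

\maketitle

\section{Introduction}

We consider two competing populations with densities $w_1,w_2\ge0$, governed by
\begin{equation}\label{eqn beta}
	\begin{cases}
		\partial_t w_1-d_1\Delta w_1=m(x,t)w_1-\beta w_1w_2\\
		\partial_t w_2-d_2\Delta w_2=m(x,t)w_2-\beta w_1w_2.
	\end{cases}
\end{equation}
These are the equations of two packs of predators in the model of Berestycki and Zilio \cite{BZ1,BZ2}, where $m$ is the gain from the prey minus the mortality. When $\beta\to+\infty$ the packs form disjoint territories \cite{Evans,DHMP}. The limit is a \emph{segregated solution}, by which we mean a pair of continuous non negative functions such that, in the sense of distributions,
\begin{equation}\label{eqn segr}
	w_1w_2=0,\qquad \partial_t(w_1-w_2)-\Delta(d_1w_1-d_2w_2)=m\,(w_1-w_2).
\end{equation}

The first question about such a limit is whether the territories fill the habitat, that is, whether the set $\{w_1=w_2=0\}$ has empty interior. For non trivial steady states it has, and it is a hypersurface up to a set of codimension two, whatever the diffusion rates: see \cite[Theorem 1.3]{BZ2}, which rests on \cite{CKL,TT}. There the rates can be removed by taking $d_iw_i$ as unknowns. In \eqref{eqn segr} they cannot be removed. If $d_1=d_2$, then $w_1-w_2$ solves a linear heat equation, and unique continuation \cite{SS,Poon} again gives a positive answer. We show that the answer is negative when $d_1\neq d_2$. Throughout the paper we assume that
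\begin{equation}\label{ass}
	\delta:=\frac{|d_1-d_2|}{d_1+d_2}>0,\qquad\text{and that either $n\ge3$, or $n=2$ and $\delta\le\delta_0$,}
\end{equation}
where $\delta_0>0$ is an absolute constant. We write $x=(x',y)\in\R^{n-1}\times\R$.

Our first statement isolates the mechanism. Without any reaction, the rate at which a solution decays in space can increase with the distance.

\begin{theorem}\label{thm rate}
Assume \eqref{ass} and let $m\equiv0$. There exist $0<p_-<p_+$ and a non zero segregated solution in $\R^n\times\R$, periodic in $x'$ and $t$, such that
\[
	w_1+w_2\le\min\{e^{-p_-y},e^{-p_+y}\}.
\]
\end{theorem}

For $d_1=d_2$ there is no such solution, as one sees by expanding in Fourier series. Repeating this increase infinitely many times over a finite distance, we obtain our main result.

\begin{theorem}\label{thm core}
Assume \eqref{ass}. For every integer $\ell\ge1$ there exist $m\in C^\infty(\R^n\times\R)$ with $\|m\|_{C^\ell}\le1/\ell$, and a segregated solution in $\R^n\times\R$, both periodic in $x'$ and $t$, such that
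\begin{itemize}
	\item $w_1=w_2=0$ in $\{y\ge0\}$ for all times;
	\item for all $t\in\R$ and $r>0$, neither $w_1(\cdot,t)$ nor $w_2(\cdot,t)$ vanishes identically in $\{-r<y<0\}$;
	\item $d_1w_1-d_2w_2$ has a continuous spatial gradient.
\end{itemize}
\end{theorem}

The phenomenon also occurs in a closed habitat, and for actual limits of \eqref{eqn beta}.

\begin{theorem}\label{thm habitat}
Assume \eqref{ass}. Let $\Omega\subset\R^2$ be a smooth bounded domain and $\Gamma\subset\Omega$ a circle, or else let $\Omega=(\R/2\pi\Z)^n$ and $\Gamma=\{y=0\}$. For every neighborhood $U$ of $\Gamma$ there exist a smooth function $m$ and a segregated solution in $\Omega\times\R$, both periodic in time and supported in $U\times\R$, with $w_1(\cdot,t)\not\equiv0$ and $w_2(\cdot,t)\not\equiv0$ for all $t$.

Moreover, the solutions $w_{i,\beta}$ of \eqref{eqn beta} with initial data $w_i(\cdot,0)$, and with Neumann conditions if $\partial\Omega\ne\emptyset$, satisfy
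\[
	\|w_{i,\beta}-w_i\|_{L^2(\Omega\times(0,T))}\le C_T\,\beta^{-1/2}\qquad\text{for all $T>0$.}
\]
\end{theorem}

Multiplying the densities by $e^{rt}$ replaces $m$ with $m+r$. Thus the habitat can be favorable everywhere, and both populations can grow exponentially, without ever leaving $U$.

\begin{remark}
For equal diffusion rates, the parabolic free boundary has been studied with any number of species in \cite{DWZ}, by means of a frequency function of Almgren--Poon type. For unequal rates, \eqref{eqn segr} is a two-phase Stefan problem without latent heat, for which Kriventsov and Soria-Carro \cite{KSC} proved that flat free boundaries are smooth. To our knowledge, unique continuation was an open question. By Theorem \ref{thm core}, it cannot be obtained from any monotonicity formula or Carleman estimate that tolerates a bounded potential. Time-periodic segregated solutions are also studied in \cite{SVZ}, where they are driven by asymmetric competition. Here the competition is symmetric.
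\end{remark}

\begin{remark}
The scheme of passing through a sequence of increasing frequencies goes back to Pli\'s, Miller and Meshkov \cite{Plis,Miller,Meshkov}. In the examples of non-uniqueness of \cite{Plis,Miller}, rough principal coefficients are designed so as to force each transition. Here the principal coefficient is dictated by the sign of $w_1-w_2$, so the transitions must be exact solutions of the nonlinear equation. We find them near a resonance between three waves. The growth rate $m$ only absorbs exponentially small errors in Theorem \ref{thm core}.

We do not settle two cases: unique continuation when $m$ is constant or analytic, and the planar problem with $\delta>\delta_0$.
\end{remark}

\noindent\textbf{Structure of the paper.} In Section \ref{sec rate} we construct the transitions. In Section \ref{sec core} we show how to join two solutions across a thin slab, and then join infinitely many transitions. Section \ref{sec habitat} deals with closed habitats and with the limit $\beta\to+\infty$.

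\section{Transitions between two waves - Proof of Theorem \ref{thm rate}}\label{sec rate}

We may assume that $d_1<d_2$ and, adding variables on which nothing depends, that $n\in\{2,3\}$. Let
\[
	u=d_1w_1-d_2w_2,\qquad b(u)=u+\delta|u|.
\]
Then $w_1=u^+/d_1$, $w_2=u^-/d_2$ and $w_1-w_2=\frac12(d_1^{-1}+d_2^{-1})b(u)$. After multiplying $t$ and $m$ by constants, \eqref{eqn segr} is the case $\rho\equiv1$ of
\begin{equation}\label{eqn u}
	\mathcal Lu:=\rho(y)\,\partial_tb(u)-\Delta u=\rho\,m\,b(u).
\end{equation}
The weight $\rho$ will serve to pass to polar coordinates. We take $\mu=1$ if $n=2$ and $\mu\in(0,1/2]$ if $n=3$, we set $\eps=\delta\mu$, and we assume that
\begin{equation}\label{eqn rho}
	\rho\in C^\infty(\R)\text{ has bounded derivatives of all orders},\qquad|\rho-1|\le\delta\eps^2.
\end{equation}
All that follows holds when $\eps$ is smaller than an absolute constant, which is the $\delta_0$ of \eqref{ass}. For $n=3$ this is achieved by the choice of $\mu$. In this section the constants $C$ are absolute, and the symbols $O$ and $o$ refer to $\eps\to0$, uniformly in all other data.

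\medskip
\noindent\textbf{The frequencies.} For $\xi=(k,\omega)\in\R^{n-1}\times\R$, $\xi\ne0$, we define $\kappa(\xi)=p+is$ by
\[
	\kappa^2=|k|^2+i\omega,\qquad p=p(\xi)>0,
\]
so that $e^{-\kappa y+i\xi\cdot(x',t)}$ solves the heat equation. Since $\omega=2ps$ and $p^2=|k|^2+\omega^2/(4p^2)$,
\begin{equation}\label{eqn between}
	|k|^2+\omega^2/4\quad\text{lies between $p^2$ and $p^4$.}
\end{equation}
We write $\lambda\circ\xi=(\lambda k,\lambda^2\omega)$, so that $\kappa(\lambda\circ\xi)=\lambda\kappa(\xi)$ for $\lambda>0$. Let
\[
	\xi(\alpha)=\big(\cos\alpha,\ \sqrt{1-\mu^2}\sin\alpha,\ 2\mu\sin\alpha\big),\qquad\text{for which}\quad\kappa=1+i\mu\sin\alpha.
\]
The middle entry is omitted when $n=2$. We let $\alpha$ run through the $4$-periodic sequence
\begin{equation}\label{eqn cycle}
	\frac\pi6,\quad\frac\pi2-\sigma,\quad\frac{5\pi}6,\quad\frac\pi2+\sigma,\quad\frac\pi6,\ \dots\qquad\text{where }\sigma=10^{-4}.
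\end{equation}
For two consecutive terms $\alpha_1,\alpha_2$ we set
\[
	\varpi_j=2\sin\alpha_j,\qquad D=2\cos(\alpha_2-\alpha_1)-1.
\]
One of the $\varpi_j$ equals $1$ and the other $2\cos\sigma$. The angle $|\alpha_2-\alpha_1|$ is $\pi/3-\sigma$ when $\varpi_2>\varpi_1$, and $\pi/3+\sigma$ when $\varpi_2<\varpi_1$. Hence, at each of the four steps,
\begin{equation}\label{eqn sign}
	0<|D|\le2\sigma,\qquad\frac{\varpi_2-\varpi_1}{D}\ge4500.
\end{equation}

We call a pair $(\xi_1,\xi_2)$ \emph{admissible} if $p(\xi_1)=1$ and, for two consecutive terms of \eqref{eqn cycle},
\[
	|\xi_1-\xi(\alpha_1)|+|\xi_2-(1+21\eps^2)\circ\xi(\alpha_2)|\le\eps^3.
\]
We fix such a pair, and write $\xi_j=(k_j,\omega_j)$ and $\kappa(\xi_j)=\kappa_j=p_j+is_j$. Then
\[
	g:=p_2-1=21\eps^2+O(\eps^3),\qquad\omega_j=\mu\big(\varpi_j+O(\eps^2)\big).
\]
For $\nu\in\Z^2\setminus\{0\}$ we let $\xi_\nu=(k_\nu,\omega_\nu)=\nu_1\xi_1+\nu_2\xi_2$ and
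\[
	\kappa_\nu=\kappa(\xi_\nu),\quad p_\nu=\re\kappa_\nu,\quad c_\nu=\frac{i\omega_\nu}{2\kappa_\nu},\quad D_\nu=1-|\nu_1e^{i\alpha_1}+\nu_2e^{i\alpha_2}|^2.
\]
We call $\pm e_1,\pm e_2$ \emph{neutral}, $\pm(1,-1)$ \emph{resonant}, and the other non zero indices \emph{remote}. We have $D_\nu=0$ at the neutral indices and $D_\nu=D$ at the resonant ones.

\begin{lemma}\label{lem gap}
For remote $\nu$ we have $-D_\nu\ge|\nu|^2/4$. There exists an absolute constant $\eta\in(0,1/4)$ such that $|p_\nu-1|\ge4\eta$ for all resonant and remote $\nu$. For all $\nu\neq0$ we have $p_\nu\ge1/2$ and $|c_\nu|\le C\mu p_\nu$.
\end{lemma}
\begin{proof}
Let $Q(\nu)=\nu_1^2+\nu_1\nu_2+\nu_2^2$. Then $1-D_\nu=Q(\nu)+D\nu_1\nu_2\ge(1-2\sigma)Q(\nu)$. For remote indices $Q(\nu)\ge3$, so that $-D_\nu\ge Q(\nu)/2\ge|\nu|^2/4$. By admissibility
\[
	|k_\nu|^2+\omega_\nu^2/4=1-D_\nu+O(\eps^2|\nu|^2),
\]
and \eqref{eqn between} gives the claims on $p_\nu$. The bound $|c_\nu|=p_\nu|\im\kappa_\nu|/|\kappa_\nu|\le p_\nu$ settles the case $n=2$. If $n=3$, the vectors $k_1,k_2$ are uniformly independent because $\mu\le1/2$. Hence $|\kappa_\nu|\ge|k_\nu|\ge|\nu|/C$, while $|\omega_\nu|\le C\mu|\nu|$.
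\end{proof}

\noindent\textbf{A family of exact solutions.} We treat $y$ as an evolution variable and use the Lyapunov--Perron method, as in \cite{Kirch,VI}. We look for solutions of $\mathcal Lu=0$ of the form
\begin{equation}\label{eqn ansatz}
	u=e^{-y}v(y,\theta_1,\theta_2),\qquad\theta_j=\xi_j\cdot(x',t)-s_jy,
\end{equation}
where $v$ is a real function on $\R\times\T^2$ and $\T=\R/2\pi\Z$. In this section $\partial_j=\partial/\partial\theta_j$, $\langle\cdot\rangle$ is the mean over $\T^2$, and $\hat v_\nu=\langle ve^{-i\nu\cdot\theta}\rangle$. Let
\[
	N(v)=(\rho-1)v+\rho\delta|v|,\qquad\lambda_\nu^\pm=1+i(\nu_1s_1+\nu_2s_2)\pm\kappa_\nu.
\]
The function $N$ is $3\delta$-Lipschitz in $v$. The equation $\mathcal Lu=0$ is equivalent to $(\partial_y-1)^2\hat v_0=0$ together with
\begin{equation}\label{eqn modes}
	(\partial_y-\lambda_\nu^+)(\partial_y-\lambda_\nu^-)\hat v_\nu=i\omega_\nu\widehat{N(v)}_\nu\qquad\text{for }\nu\ne0.
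\end{equation}
We abbreviate $\lambda_1=\lambda^-_{\pm e_1}=0$ and $\lambda_2=\lambda^-_{\pm e_2}=-g$. All the other exponents satisfy $|\re\lambda_\nu^\pm|=|1\pm p_\nu|\ge4\eta$.

Let $X_\vartheta$ be the space of real functions with $e^{-\vartheta|y|}v\in L^2(\R\times\T^2)$, and let $\|\cdot\|$ be the norm of $X_\eta$. For $\vartheta\in\{\eta,2\eta\}$ we define an operator $\mathcal K$ on $X_\vartheta$ by $\widehat{\mathcal Kf}_0=0$ and
\[
	\widehat{\mathcal Kf}_\nu=c_\nu\big[(\partial_y-\lambda_\nu^+)^{-1}-(\partial_y-\lambda_\nu^-)^{-1}\big]\hat f_\nu .
\]
For the exponents $\lambda_1,\lambda_2$, the inverse denotes the solution that vanishes at $y=0$, and it has norm at most $1/(\vartheta-g)$. For the others it denotes the convolution with the decaying fundamental solution, and it has norm at most $1/(|1\pm p_\nu|-\vartheta)\le C/p_\nu$. By Lemma \ref{lem gap}, $\mathcal K$ has norm at most $C\mu$. It preserves real functions and commutes with translations in $\theta$. For $\zeta\in\mathbb C^2$ we set
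\[
	v_0[\zeta]=\re\big(\zeta_1e^{i\theta_1}+\zeta_2e^{-gy}e^{i\theta_2}\big).
\]

\begin{lemma}\label{lem family}
For each $\zeta\in\mathbb C^2$ there is a unique $v=v[\zeta]\in X_\eta$ such that $v=v_0[\zeta]+\mathcal KN(v)$. These are exactly the functions of $X_{2\eta}$ for which \eqref{eqn ansatz} solves $\mathcal Lu=0$. They satisfy $v[\lambda\zeta]=\lambda v[\zeta]$ for $\lambda>0$, and
\begin{gather}
	\|v[\zeta]-v[\zeta']\|\le C|\zeta-\zeta'|,\qquad\|v-v_0\|\le C\eps|\zeta|,\label{eqn lip}\\
	\|\partial_jv\|\le C|\zeta_j|,\qquad\|\partial_j(v-v_0)\|\le C\eps|\zeta_j|.\label{eqn der}
\end{gather}
\end{lemma}
\begin{proof}
The map $\mathcal KN$ is positively homogeneous and $C\eps$-Lipschitz on both $X_\eta$ and $X_{2\eta}$. This gives existence, uniqueness in both spaces, homogeneity and \eqref{eqn lip}. A fixed point solves \eqref{eqn modes}, since $\lambda_\nu^+-\lambda_\nu^-=2\kappa_\nu$. Conversely, if $v\in X_{2\eta}$ is a solution, then the Fourier coefficients of $v-\mathcal KN(v)$ solve the homogeneous equations. Only the exponents $\lambda_1,\lambda_2$ are compatible with $X_{2\eta}$, so this difference is some $v_0[\zeta]$.

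By uniqueness, translating $\theta_j$ by $h$ amounts to multiplying $\zeta_j$ by $e^{ih}$. Thus \eqref{eqn lip} gives the first bound in \eqref{eqn der}. The second follows from $\partial_j(v-v_0)=\mathcal K\partial_jN(v)$.
\end{proof}

We denote by $u[\zeta]$ and $u_0[\zeta]$ the functions associated with $v[\zeta]$ and $v_0[\zeta]$ through \eqref{eqn ansatz}. The \emph{amplitudes} of $v[\zeta]$ are the functions $z_j=\kappa_j^{-1}(\lambda_{e_j}^+-\partial_y)\hat v_{e_j}$. They solve
\begin{equation}\label{eqn z}
	z_j'=\lambda_jz_j-\frac{i\omega_j}{\kappa_j}\widehat{N(v)}_{e_j},\qquad z_j(0)=\zeta_j.
\end{equation}
By Lemma \ref{lem family}, $v(y_0+\cdot,\cdot)$ is the solution with parameter $z(y_0)$ for the weight $\rho(y_0+\cdot)$. Therefore every estimate proved near $y=0$ holds near any $y_0$, with $z(y_0)$ in place of $\zeta$. For instance, $|\widehat{N(v)}_{e_j}|\le3\delta\langle|\partial_jv|\rangle$, so that \eqref{eqn der} and \eqref{eqn z} give
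\begin{equation}\label{eqn slow}
	|z_j(y+h)-z_j(y)|\le C\eps|z_j(y)|\qquad\text{for }|h|\le1.
\end{equation}

We also need pointwise bounds. As usual, $W^{2,1}_q$ is the space of functions with $u,\nabla u,D^2u,\partial_tu\in L^q$, where $\nabla$ and $D^2$ act on the space variables.

\begin{lemma}\label{lem local}
Let $|\zeta|,|\zeta'|\le2$. Then $u[\zeta]$ is bounded in $W^{2,1}_6$ by an absolute constant on each unit cube contained in $\{|y|\le1\}$. There is an absolute constant $\gamma>0$ such that, in this slab,
\[
	|u[\zeta]-u[\zeta']|\le C|\zeta-\zeta'|^\gamma,\qquad|u[\zeta]-u_0[\zeta]|+|\nabla(u[\zeta]-u_0[\zeta])|\le C\eps^\gamma.
\]
\end{lemma}
\begin{proof}
The linear map $x'\mapsto\theta$ if $n=3$, or $(x',t)\mapsto\theta$ if $n=2$, is bounded together with its inverse. By Lemma \ref{lem family}, $u$ and $\partial_tu$ are then bounded in $L^2$ on unit cubes in $\{|y|\le3\}$. The equation reads $\Delta u=A\,\partial_tu$ with $A=\rho(1+\delta\sgn u)$, so $u$ is locally bounded in $W^{2,1}_2$.

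If $n=3$, choose $c\in\R^2$ with $c\cdot k_j=\omega_j$. Then $|c|\le C$ and $u(x',y,t)=u(x'+ct,y,0)$. Hence $|\Delta u|\le C|\nabla u|$, and elliptic $L^q$ estimates give the bound.

If $n=2$, then $|A-1|\le3\eps$. By the $L^q$ theory of the heat equation \cite{LSU} and a Neumann series, $A\partial_t-\Delta+1$ is an isomorphism from $W^{2,1}_q(\R^3)$ onto $L^q(\R^3)$ for $q=2,4,6$, and the three inverses agree. We apply this to cut-offs of $u$, first with $q=4$ and then with $q=6$.

As $6>n+2$, both $u$ and $\nabla u$ are uniformly H\"older continuous \cite{LSU}. The last two estimates follow by interpolation with \eqref{eqn lip}.
\end{proof}

\noindent\textbf{Evolution of the amplitudes.} For $r_1,r_2>0$ let $\varphi=r_1\cos\theta_1+r_2\cos\theta_2$, and let $a_\nu$ be the Fourier coefficients of $|\varphi|$. They are real and even in $\nu$. They vanish when $\nu_1+\nu_2$ is odd, and in particular at the neutral indices. We write $\sum'$ for sums over the resonant and remote indices, and define
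\[
	\Sigma_j={\sum}'\,\frac{\nu_j\,(\nu\cdot\varpi)\,a_\nu^2}{D_\nu},\qquad q_j=\frac1{1+\mu^2\sin^2\alpha_j},\qquad R_j(r_1,r_2)=\frac{q_j\varpi_j\Sigma_j}{r_j^2}.
\]
The functions $R_j$ are homogeneous of degree zero. They are bounded, because
\begin{equation}\label{eqn parseval}
	\sum_{\nu_j\ne0}a_\nu^2\le\langle(\partial_j|\varphi|)^2\rangle=r_j^2/2.
\end{equation}
It is essential that the error in the next lemma is uniform even when one amplitude is much smaller than the other.

\begin{lemma}\label{lem expansion}
If $\zeta_1\zeta_2\ne0$, then for all $y\in\R$ and $j=1,2$
\[
	\log\frac{|z_j(y+1)|}{|z_j(y)|}=\lambda_j+\eps^2R_j\big(|z_1(y)|,|z_2(y)|\big)+o(\eps^2).
\]
\end{lemma}
\begin{proof}
By \eqref{eqn slow} the amplitudes never vanish. Using translations and homogeneity, we may assume that $y=0$, $\zeta_j=r_j>0$ and $\max\{r_1,r_2\}=1$.

\smallskip
\noindent\textbf{Step 1) The first corrector.} By \eqref{eqn lip}, \eqref{eqn der} and $g=O(\eps^2)$,
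\[
	\|v-\varphi\|\le C\eps,\qquad\|\partial_j(v-\varphi)\|\le C\eps r_j.
\]
The signs of $v$ and $\varphi$ can differ only where $|\varphi|\le\sqrt\eps$ or $|v-\varphi|\ge\sqrt\eps$. The first condition defines a subset of $\T^2$ of measure $O(\eps^{1/4})$, so $\|\sgn v-\sgn\varphi\|=o(1)$. Writing
\[
	\partial_j(|v|-|\varphi|)=\sgn v\,\partial_j(v-\varphi)+(\sgn v-\sgn\varphi)\partial_j\varphi
\]
and using \eqref{eqn rho}, we obtain
\begin{equation}\label{eqn modulus}
	\|\partial_j(|v|-|\varphi|)\|=o(1)r_j,\qquad\|\partial_j(N(v)-\delta|\varphi|)\|=o(1)\delta r_j.
\end{equation}
Let
\[
	\psi={\sum}'\,\frac{i(\nu\cdot\varpi)a_\nu}{D_\nu}e^{i\nu\cdot\theta}.
\]
This real function satisfies $\|\partial_j\psi\|\le Cr_j$. It solves the elliptic equation
\[
	\big(1+\partial_1^2+(1+D)\partial_1\partial_2+\partial_2^2\big)\psi=(\varpi_1\partial_1+\varpi_2\partial_2)|\varphi|,
\]
whose right hand side is bounded, so that $\|\psi\|_{C^1}\le C$.

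The Fourier coefficients of $\mathcal K(\delta|\varphi|)$ are $i\omega_\nu\delta a_\nu/(\lambda_\nu^+\lambda_\nu^-)$ at the resonant and remote indices, and zero elsewhere. At those indices $|D_\nu|\ge|\nu|^2/C$, and admissibility gives
\[
	\lambda_\nu^+\lambda_\nu^-=D_\nu+O(\eps^2|\nu|^2),\qquad\delta\omega_\nu=\eps\big(\nu\cdot\varpi+O(\eps^2|\nu|)\big).
\]
Hence $\|\partial_j(\mathcal K(\delta|\varphi|)-\eps\psi)\|\le C\eps^3r_j$. We insert this and \eqref{eqn modulus} in $v=v_0+\mathcal KN(v)$, and find
\begin{equation}\label{eqn corrector}
	v=\varphi+\eps\psi+S,\qquad\|\partial_jS\|=o(\eps)r_j,\qquad\|S\|=o(\eps).
\end{equation}
The last bound follows from the previous ones, as $\langle S\rangle=0$.

In the next two steps we take $j=1$. The case $j=2$ is symmetric.

\smallskip
\noindent\textbf{Step 2) The sine coefficient of $|v|$.} Since $\langle|v|\partial_1v\rangle=0$, we have
\[
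	-r_1\langle|v|\sin\theta_1\rangle=\langle|v|\partial_1\varphi\rangle=-\eps\langle|\varphi|\partial_1\psi\rangle-\eps\langle(|v|-|\varphi|)\partial_1\psi\rangle-\langle|v|\partial_1S\rangle.
\]
The first term on the right equals $\eps\Sigma_1$. For the other two we use the inequality $\langle f\partial_1h\rangle^2\le\langle(\partial_1f)^2\rangle\langle(\partial_1h)^2\rangle$, together with \eqref{eqn modulus} and \eqref{eqn corrector}. This yields
\begin{equation}\label{eqn sine}
	-\int_0^1\langle|v|\sin\theta_1\rangle\,dy=\eps\,\frac{\Sigma_1}{r_1}+o(\eps)r_1.
\end{equation}

\smallskip
\noindent\textbf{Step 3) The cosine coefficient of $|v|$.} We claim that
\begin{equation}\label{eqn cosine}
	\int_0^1\langle|v|\cos\theta_1\rangle\,dy=o(\eps)r_1.
\end{equation}
The function $\psi$ is odd and invariant under the translation by $(\pi,\pi)$. Thus $v^*=\varphi+\eps\psi$ changes sign under $\theta\mapsto(\pi,\pi)-\theta$, and so does $\cos\theta_1$. It follows that $\langle|v^*|\cos\theta_1\rangle=0$. If $r_1\ge1/2$, the claim is then a consequence of $\|S\|=o(\eps)$.

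Let $r_1<1/2$, so that $r_2=1$. For fixed $\theta_1$, the set $\{|v^*|\le1/4\}$ is contained in the two intervals where $|\cos\theta_2|\le4/5$, and on these intervals $|\partial_2v^*|\ge1/2$. Therefore $\{\theta_2:|v^*|\le h\}$ has measure at most $Ch$ for every $h>0$. Let $E\subset(0,1)\times\T^2$ be the set where $\sgn v\ne\sgn v^*$. On $E$ we have $|v^*|\le|S|$, whence
\[
	|E|\le C\int_0^1\!\!\int_\T\sup_{\theta_2}|S|\,d\theta_1dy\le C(\|S\|+\|\partial_2S\|)=o(\eps).
\]
An integration by parts in $\theta_1$ now gives
\begin{align*}
	\Big|\int_0^1\langle(|v|-|v^*|)\cos\theta_1\rangle\,dy\Big|&\le C\|\partial_1S\|+C\int_E|\partial_1v^*|\\
	&\le o(\eps)r_1+Cr_1|E|+C\eps r_1|E|^{1/2},
\end{align*}
which proves \eqref{eqn cosine}.

\smallskip
\noindent\textbf{Step 4) Conclusion.} By \eqref{eqn rho} and \eqref{eqn der}, the term $N(v)-\delta|v|$ contributes $O(\delta\eps^2r_j)$ to $\int_0^1\widehat{N(v)}_{e_j}$. Hence \eqref{eqn sine} and \eqref{eqn cosine} give
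\[
	\int_0^1\widehat{N(v)}_{e_j}\,dy=i\delta\eps\,\frac{\Sigma_j}{r_j}+\delta\,o(\eps)r_j.
\]
Integrating \eqref{eqn z} and recalling that $\lambda_j=O(\eps^2)$, we obtain
\[
	\frac{z_j(1)}{r_j}=1+\lambda_j+\eps^2\,\frac{\varpi_j\Sigma_j}{\kappa_jr_j^2}+o(\eps^2).
\]
We take the real part of the logarithm and use $\re(1/\kappa_j)=q_j+o(1)$.
\end{proof}

We split $R_j=R_j^{\rm res}+R_j^{\rm rem}$ into the contributions of the resonant and of the remote indices. The resonance favors the second wave and damps the first, for every ratio of the amplitudes.

\begin{lemma}\label{lem transfer}
For all $r_1,r_2>0$ we have
\[
	|R_j^{\rm rem}|\le9,\qquad|R_j^{\rm res}|\le C\,\frac{\min\{r_1,r_2\}^2}{r_j^2},\qquad R_2-R_1\ge250.
\]
Consequently, if $\zeta_1\zeta_2\neq0$, then $\log|z_2/z_1|$ increases by at least $\eps^2$ from $y$ to $y+1$, for every $y\in\R$.
\end{lemma}
\begin{proof}
For remote $\nu$, Lemma \ref{lem gap} gives $|\nu_j(\nu\cdot\varpi)/D_\nu|\le4\sqrt5<9$. As $q_j\varpi_j\le2$, the first bound follows from \eqref{eqn parseval}. With $a=a_{(1,-1)}=\langle|\varphi|\cos\theta_1\cos\theta_2\rangle$, we have
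\[
	R_1^{\rm res}=-2\,\frac{\varpi_2-\varpi_1}D\,q_1\varpi_1\frac{a^2}{r_1^2},\qquad R_2^{\rm res}=2\,\frac{\varpi_2-\varpi_1}D\,q_2\varpi_2\frac{a^2}{r_2^2}.
\]
To estimate $a$, we may assume that $r_1\le r_2=1$. The function
\[
	h(\tau)=\frac1{2\pi}\int_0^{2\pi}|\tau+\cos\theta|\cos\theta\,d\theta
\]
satisfies $h(0)=0$, $h(1)=1/2$ and $h'(\tau)=\frac2\pi\sqrt{1-\tau^2}$ on $[-1,1]$. It is odd, and concave on $[0,1]$, so that $\tau^2/2\le\tau h(\tau)\le\tau^2$. Since $a=\langle h(r_1\cos\theta_1)\cos\theta_1\rangle$, we find
\[
	\tfrac14\min\{r_1,r_2\}\le a\le\tfrac12\min\{r_1,r_2\}.
\]
This gives the second bound. Using \eqref{eqn sign} and $q_j\varpi_j\ge1/2$, we also get
\[
	R_2-R_1\ge2\cdot4500\cdot\tfrac12\cdot\tfrac1{16}-18\ge250.
\]
The last assertion follows from Lemma \ref{lem expansion}, because $\lambda_2-\lambda_1=-21\eps^2+O(\eps^3)$.
\end{proof}

It remains to choose periodic waves. Let $\alpha^0,\alpha^1,\dots$ be the sequence \eqref{eqn cycle}. Given $P\ge2$, let $\xi^j\in\Z^n$ be a nearest integer point to $\big(P(1+21\eps^2)^j\big)\circ\xi(\alpha^j)$, and let $P_j=p(\xi^j)$. If $P$ is large, depending on $\eps$, then for all $j\ge0$
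\begin{equation}\label{eqn pairs}
	\big(P_j^{-1}\circ\xi^j,\ P_j^{-1}\circ\xi^{j+1}\big)\text{ is admissible},\qquad\frac12\le\frac{P_j}{P(1+21\eps^2)^j}\le2.
\end{equation}
For the $j$-th pair, the functions $u[\zeta](P_jx,P_j^2t)$ are $2\pi$-periodic in $x'$ and $t$.

\begin{proof}[Proof of Theorem \ref{thm rate}]
We take $\rho\equiv1$, one of the pairs \eqref{eqn pairs}, and $u=u[(1,1)]$. By Lemma \ref{lem local}, $|u|\le Ce^{-y}|z(y)|$. By Lemma \ref{lem transfer}, $z_2/z_1\to0$ and $R_1^{\rm res}\to0$ as $y\to-\infty$. Lemma \ref{lem expansion} then shows that, for $y$ sufficiently negative, $\log|z_1|$ changes by at most $10\eps^2$ in a unit step. Likewise $z_1/z_2\to0$ as $y\to+\infty$, and for large $y$ the function $\log|z_2|$ decreases by at least $11\eps^2$ in a unit step. Hence a small positive multiple of $u$ gives the required solution, with $p_-=1+10\eps^2$ and $p_+=1+11\eps^2$.
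\end{proof}

\section{An infinite chain of transitions - Proof of Theorem \ref{thm core}}\label{sec core}

A transition takes an infinite distance to complete. We now cut off its two tails, where it is very close to a single wave. Some care is needed, since the second derivatives of a solution jump across its nodal set.

By a \emph{phase} we mean a function $\phi=k\cdot x'+\omega t+\phi_0$ with $|k|+|\omega|\le4$ and $|\partial_{x_1}\phi|\ge\sigma/2$. We fix a small absolute constant $\varsigma>0$, and then an absolute constant $y_*\in(0,1/4)$ that is small with respect to $\varsigma$. We say that $u$ is \emph{laminar with phase $\phi$} if it solves $\mathcal Lu=0$ in $\{|y|<1\}$, satisfies the $W^{2,1}_6$ bound of Lemma \ref{lem local}, and
\[
	|u-\cos\phi|+|\partial_{x_1}(u-\cos\phi)|\le\varsigma\qquad\text{in }\{|y|\le2y_*\}.
\]
All the angles in \eqref{eqn cycle} satisfy $|\cos\alpha|\ge\sin\sigma$. Thus, for small $\eps$, Lemma \ref{lem local} shows that
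\begin{equation}\label{eqn laminar}
	u[\zeta]\text{ is laminar with phase }\xi_j\cdot(x',t)+\arg\zeta_j\quad\text{if }|\zeta_j|=1\text{ and }|\zeta_{3-j}|\le\eps.
\end{equation}

From now on $\eps$ is fixed. Constants may depend on $\delta$, on $\mu$ and on bounds for the derivatives of $\rho$, except in the terms $O(\varsigma)$, where they are absolute. We write $x=(x_1,x'')$. The hyperplanes $\{\phi=\pi/2+l\pi\}$, $l\in\Z$, have the form $\{x_1=X_l(x'',t)\}$. They divide the slab $\{|y|\le y_*\}$ into closed \emph{strips}. For a function $G$ we let $\Phi_G(x,t)=(x_1+G(x,t),x'',t)$. Lastly, we fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$.

The following lemma is of the same nature as the regularity theorem of \cite{KSC}, and uses the hodograph transform of \cite{KN}. We include the proof because we need uniform bounds.

\begin{lemma}\label{lem flat}
Let $u$ be laminar with phase $\phi$. In $\{|y|\le y_*\}$ its nodal set is the union of graphs $\{x_1=X_l+G_l(x'',t)\}$, $l\in\Z$. Let
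\[
	G=\sum_l\chi(\phi-\pi/2-l\pi)\,G_l,\qquad F=u\circ\Phi_G.
\]
Then $F$ is of class $C^1$, it vanishes where $\cos\phi=0$, and
\begin{equation}\label{eqn close}
	|G|+|\partial_{x_1}G|+|F-\cos\phi|+|\partial_{x_1}(F-\cos\phi)|=O(\varsigma).
\end{equation}
For every $\ell$, the $C^\ell$ norm of $G$ on the slab and the $C^\ell$ norm of $F$ on each strip are at most $C_\ell$.
\end{lemma}
\begin{proof}
The description of the nodal set, with $G_l=O(\varsigma)$, and \eqref{eqn close} follow from the definition. Away from the nodal set, $u$ solves a linear parabolic equation with smooth coefficients. Near one of the graphs $|\partial_{x_1}u|\ge\sigma/4$, and we can define $h(\tau,x'',t)$, on cubes of a fixed size, by $u(h,x'',t)=\tau$. Then $h$ is locally bounded in $W^{2,1}_6$, up to an additive constant, and
\begin{equation}\label{eqn hodo}
	\rho\,(1+\delta\sgn\tau)\,h_t=\frac{1+|\nabla''h|^2}{h_\tau^2}h_{\tau\tau}-\frac2{h_\tau}\nabla''h\cdot\nabla''h_\tau+\Delta''h.
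\end{equation}
We write this equation as $h_t=a^{ij}h_{ij}$. The coefficients are bounded, uniformly elliptic, measurable in $\tau$, and uniformly H\"older continuous in the other variables. For such coefficients the theorem of Kim and Krylov \cite{KK} gives, on cubes $Q'\Subset Q$, the estimate
\[
	\|H\|_{W^{2,1}_6(Q')}\le C\big(\|H_t-a^{ij}H_{ij}\|_{L^6(Q)}+\|H\|_{L^6(Q)}\big).
\]
It remains valid if we add to the operator a term $B\cdot\nabla H$ with $B$ bounded in $L^6$. Indeed $6>n+2$, so $\|\nabla H\|_{L^\infty}$ can be interpolated between $\|H\|_{W^{2,1}_6}$ and $\|H\|_{L^6}$.

Let $T$ stand for any derivative in $(x'',t)$. Suppose that the derivatives $T^ih$, $i\le j$, are locally bounded in $W^{2,1}_6$. The difference quotients $H$ of $T^jh$ in $(x'',t)$ are then bounded in $L^6$. They solve
\[
	H_t-a^{ij}H_{ij}-B\cdot\nabla H=f,
\]
with $B$ and $f$ bounded in $L^6$: each term of $B$ and $f$ contains at most one factor $D^2T^ih$, $i\le j$, and its other factors are bounded. Hence $T^{j+1}h$ is locally bounded in $W^{2,1}_6$. By induction, all the tangential derivatives of $h$ and of $h_\tau$ are continuous and bounded.

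Solving \eqref{eqn hodo} for $h_{\tau\tau}$ and differentiating, we now bound all the derivatives of $h$ on $\{\tau\ge0\}$ and on $\{\tau\le0\}$. Since $X_l+G_l=h(0,\cdot)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem glue}
Let $u^0$ and $u^1$ be laminar with the same phase $\phi$, and let $d=\sup_{|y|\le y_*}|u^0-u^1|$. There exist $m\in C^\infty$ and a $C^1$ solution $u$ of \eqref{eqn u} in $\{|y|<y_*\}$ such that
\begin{itemize}
	\item $u=u^0$ for $y\le-y_*/2$, $u=u^1$ for $y\ge y_*/2$, and $m=0$ for $|y|\ge y_*/2$;
	\item $|u|+|\nabla u|\le C$, and $u$ changes sign on every line parallel to the $x_1$-axis;
	\item $\|m\|_{C^\ell}\le C_\ell\,d^{1/2}$ for every $\ell$.
\end{itemize}
Every translation in $(x',t)$ that preserves $u^0$, $u^1$ and $\cos\phi$ also preserves $u$ and $m$.
\end{lemma}
\begin{proof}
Let $(G^0,F^0)$ and $(G^1,F^1)$ be given by Lemma \ref{lem flat}. The zeros are non degenerate, so the two pairs differ by at most $Cd$ in the uniform norm. Interpolating with the $C^{2\ell}$ bounds, we see that they differ by at most $C_\ell d^{1/2}$ in $C^\ell$ on each strip. Let $\vartheta(y)\in[0,1]$ be smooth, equal to $0$ for $y\le-y_*/2$ and to $1$ for $y\ge y_*/2$. We set
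\[
	G=(1-\vartheta)G^0+\vartheta G^1,\qquad F=(1-\vartheta)F^0+\vartheta F^1.
\]
These functions still satisfy \eqref{eqn close}, and $F$ vanishes where $\cos\phi$ does. As $\varsigma$ is small, $\Phi_G$ is a diffeomorphism and $F/\cos\phi\ge1/2$.

On the strips where $\pm\cos\phi\ge0$, let $L_G$ be the pull-back by $\Phi_G$ of the linear operator $\rho(1\pm\delta)\partial_t-\Delta$. The error
\[
	E=L_GF=L_GF-L_{G^0}F^0
\]
is at most $C_\ell d^{1/2}$ in $C^\ell$ on each strip, and it vanishes for $|y|\ge y_*/2$. We correct $F$ so that the error vanishes to infinite order on the sides of the strips.

Consider one side $\{x_1=X_l\}$ of one strip, and use the variable $\tau=x_1-X_l$ in place of $x_1$. The coefficient of $\partial_\tau^2$ in $L_G$ has absolute value at least $(1+\partial_{x_1}G)^{-2}\ge1/2$. Hence the equation $L_Gf=-E$ has a unique formal solution $\sum_{j\ge2}f_j(x'',t)\tau^j$. Each $f_j$ is the trace on $\{\tau=0\}$ of a linear differential operator applied to $E$. In particular $\|f_j\|_{C^\ell}\le C_{j,\ell}\,d^{1/2}$, and $f_j=0$ for $|y|\ge y_*/2$. As in Borel's lemma, we form the sum
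\[
	\sum_{j\ge2}f_j(x'',t)\,\tau^j\chi(\tau/\tau_j).
\]
Here $\tau_j\in(0,1/4)$ is chosen, in terms of the constants $C_{j,\ell}$ only, so that the $j$-th term has $C^{j-1}$ norm at most $2^{-j}\varsigma d^{1/2}$. On each strip, let $f$ be the sum of the two functions obtained in this way from its two sides. Their supports are disjoint, because the strips have width at least $\pi/4$.

The function $f$ vanishes with its first derivatives on the sides, and $\|f\|_{C^\ell}\le C_\ell d^{1/2}$ on each strip. Since $d\le1$ and $\varsigma$ is small, $(F+f)/\cos\phi\ge1/4$. We define
\[
	u=(F+f)\circ\Phi_G^{-1},\qquad m\circ\Phi_G=\frac{L_G(F+f)}{\rho\,(1\pm\delta)(F+f)}\quad\text{where }\pm\cos\phi>0.
\]
The numerator vanishes to infinite order on the sides, and the denominator exactly to first order. Thus $m$, extended by zero to the nodal set, is smooth and satisfies the stated bounds. The function $u$ is $C^1$ and piecewise smooth, so $\mathcal Lu$ has no singular part and \eqref{eqn u} holds. Each step of the construction commutes with the translations in the statement.
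\end{proof}

We can now build the chain. We recall the frequencies $\xi^j$ and the numbers $P_j$ of \eqref{eqn pairs}.

\begin{proposition}\label{prp chain}
Let $\rho$ satisfy \eqref{eqn rho}. For all large $P$ there exist $y_\infty\in(0,CP^{-1/2})$, a function $m\in C^\infty(\R^n\times\R)$ and a solution $u$ of \eqref{eqn u}, both $2\pi$-periodic in $x'$ and $t$, such that
\begin{itemize}
	\item $u$ and $\nabla u$ are continuous, and $u=m=0$ for $y\ge y_\infty$;
	\item for a sequence of values $y\uparrow y_\infty$, the function $u$ changes sign on every line parallel to the $x_1$-axis;
	\item for $y\le1/P_0$ we have $m=0$ and $u(x,t)=u[(1,0)](P_0x,P_0^2t)$, where $u[\,\cdot\,]$ refers to the pair \eqref{eqn pairs} with $j=0$ and to the weight $\rho(\cdot/P_0)$.
\end{itemize}
Moreover, $\|m\|_{C^\ell}\to0$ as $P\to\infty$, for every $\ell$.
\end{proposition}
\begin{proof}
We define inductively points $y_j$ and non zero solutions $W_j$ of $\mathcal LW_j=0$. By the $j$-th coordinates we mean $(P_jx',P_j(y-y_j),P_j^2t)$. In these coordinates we use the $j$-th pair \eqref{eqn pairs} and the weight $\rho(y_j+\cdot/P_j)$, which satisfies \eqref{eqn rho} uniformly in $j$ and $P$. The inductive hypothesis is that
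\begin{equation}\label{eqn induction}
	W_j=u[(\zeta,0)]\quad\text{in the $j$-th coordinates, for some }\zeta\in\mathbb C\text{ with }A_j:=|\zeta|>0.
\end{equation}
We start from $W_0=u[(1,0)](P_0x,P_0^2t)$ and $y_0=2/P_0$.

\smallskip
\noindent\textbf{Step 1) One link.} We work in the $j$-th coordinates. Let
\[
	\epsilon_j=e^{-\sqrt{P_j}},\qquad U_j=u[(\zeta,\epsilon_j\zeta)],
\]
and let $z_1,z_2$ be the amplitudes of $U_j$. Let $L_j$ be the first positive integer such that $|z_1(L_j)|\le\epsilon_j|z_2(L_j)|$. By Lemma \ref{lem transfer} and \eqref{eqn slow},
\begin{equation}\label{eqn length}
	\sqrt{P_j}\le L_j\le2\eps^{-2}\sqrt{P_j}+1.
\end{equation}
We let $W_{j+1}$ be the solution of the same family whose amplitudes at $L_j$ are $(0,z_2(L_j))$, and we set $y_{j+1}=y_j+(L_j+1)/P_j$.

Let us check \eqref{eqn induction} for $j+1$. By \eqref{eqn der}, $W_{j+1}$ depends only on $y$ and on $\xi^{j+1}\cdot(x',t)$. Its profile $v$ belongs to $X_\eta$ in the $j$-th coordinates. Since $P_{j+1}/P_j=1+g$ with $0<g<\eta$, its profile in the $(j+1)$-th coordinates belongs to $X_{2\eta}$, and there it does not depend on $\theta_2$. Lemma \ref{lem family} now gives \eqref{eqn induction}.

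\smallskip
\noindent\textbf{Step 2) Joining the links.} For large $P$ we have $\epsilon_j\le\eps$. By \eqref{eqn laminar} and Lemma \ref{lem local}, in the $j$-th coordinates $W_j/A_j$ and $U_j/A_j$ are laminar with the same phase, and they differ by at most $C\epsilon_j^\gamma$. The same holds for $U_j$ and $W_{j+1}$, after a translation by $L_j$ and a division by $e^{-L_j}|z_2(L_j)|$. Equation \eqref{eqn u} is positively homogeneous. So we can use Lemma \ref{lem glue} to pass from $W_j$ to $U_j$ near $0$, and from $U_j$ to $W_{j+1}$ near $L_j$.

Doing this for every $j$, we obtain $u$ and $m$ in $\{y<y_\infty\}$, where $y_\infty=\lim y_j$. They are $2\pi$-periodic in $x'$ and $t$, because the frequencies $\xi^j$ are integer points. By \eqref{eqn pairs} and \eqref{eqn length},
\[
	y_\infty\le\frac2{P_0}+C\sum_jP_j^{-1/2}\le CP^{-1/2}.
\]
We extend $u$ and $m$ by zero to $\{y\ge y_\infty\}$.

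\smallskip
\noindent\textbf{Step 3) The end of the chain.} In the original variables, on the two slabs used in the $j$-th link, we have
\[
	\|m\|_{C^\ell}\le C_\ell\,P_j^{2+2\ell}\,e^{-\gamma\sqrt{P_j}/2}.
\]
Hence $m$ is smooth across $\{y=y_\infty\}$, and it tends to zero in every $C^\ell$ as $P\to\infty$.

By \eqref{eqn slow}, the quantity $e^{-y}|z(y)|$ decreases at least by a factor $e^{-1/2}$ in each unit step of the $j$-th coordinates. Lemmas \ref{lem local} and \ref{lem glue} then give $|u|+P_j^{-1}|\nabla u|\le CA_j$ on the $j$-th link. By Lemma \ref{lem local}, $A_{j+1}$ is comparable to the supremum of $|W_{j+1}|$ on $\{y=y_{j+1}\}$. Therefore
\[
	A_{j+1}\le Ce^{-L_j/2}A_j\le Ce^{-\sqrt{P_j}/2}A_j,
\]
and $P_jA_j\to0$. Thus $u$ and $\nabla u$ tend to zero uniformly as $y\uparrow y_\infty$, and \eqref{eqn u} holds in the sense of distributions in the whole space. The changes of sign are those provided by Lemma \ref{lem glue}.
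\end{proof}

\begin{proof}[Proof of Theorem \ref{thm core}]
We apply Proposition \ref{prp chain} with $\rho\equiv1$ and $P$ large, and translate $y_\infty$ to $0$. We then set $w_1=u^+/d_1$ and $w_2=u^-/d_2$, and return to the original unit of time.
\end{proof}

\section{Confined populations in a closed habitat - Proof of Theorem \ref{thm habitat}}\label{sec habitat}

We put two chains back to back.

\begin{proof}[Proof of Theorem \ref{thm habitat} - the segregated solution]
Let $\rho$ satisfy \eqref{eqn rho}. We apply Proposition \ref{prp chain} to $\rho(y)$ and to $\rho(-y)$, with the same $P$, and we reflect the second solution in $y$. This gives two solutions for the weight $\rho$, one vanishing for $y\ge CP^{-1/2}$ and the other for $y\le-CP^{-1/2}$. In the variables $(P_0x,P_0^2t)$ they are laminar with the same phase, by \eqref{eqn laminar}. We join them across $\{y=0\}$ by Lemma \ref{lem glue}, keeping the first for $y>0$ and the second for $y<0$.

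We obtain a smooth $m$ and a solution $u$ of \eqref{eqn u}, both $2\pi$-periodic in $x'$ and $t$ and supported in $\{|y|\le CP^{-1/2}\}$. At every time, $u$ changes sign. With $\rho\equiv1$ and $P$ large, this settles the case of the torus.

For a planar domain, after a translation and a parabolic dilation we may assume that $\Gamma$ is the unit circle. We choose $\rho$ as in \eqref{eqn rho} with $\rho(y)=e^{2y}$ near $y=0$, and $P$ so large that this identity holds on the support of $u$. In the variable $X=e^{y+ix_1}\in\R^2\setminus\{0\}$ we have $\Delta_X=e^{-2y}\Delta$. Hence \eqref{eqn u} becomes
\[
	\partial_tb(u)-\Delta_Xu=m\,b(u).
\]
The functions $u$ and $m$ are supported in an annulus around $\Gamma$, which is compactly contained in $U\cap\Omega$ if $P$ is large.
\end{proof}

The convergence as $\beta\to+\infty$ is of the kind established in \cite{Evans,DHMP}. We give a direct argument, since here the growth rate depends on $x$ and $t$.

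\begin{proof}[Proof of Theorem \ref{thm habitat} - the singular limit]
By the maximum principle, $0\le w_{i,\beta}\le C_T$ in $\Omega\times(0,T)$. Let $\varrho=\min\{w_{1,\beta},w_{2,\beta}\}$. Integrating the first equation of \eqref{eqn beta}, we find
\begin{equation}\label{eqn overlap}
	\int_0^T\!\!\int_\Omega\varrho^2\le\int_0^T\!\!\int_\Omega w_{1,\beta}w_{2,\beta}\le\frac{C_T}\beta.
\end{equation}
Let $Z_\beta=w_{1,\beta}-w_{2,\beta}$ and $Z=w_1-w_2$, so that $w_{1,\beta}=Z_\beta^++\varrho$ and $w_{2,\beta}=Z_\beta^-+\varrho$. Let $\mathcal A(\tau)=d_1\tau^+-d_2\tau^-$. The difference $e=Z_\beta-Z$ vanishes at $t=0$ and solves, with Neumann conditions,
\[
	\partial_te=\Delta\Theta+me,\qquad\Theta=\mathcal A(Z_\beta)-\mathcal A(Z)+(d_1-d_2)\varrho.
\]
We have $|\Theta|\le C(|e|+\varrho)$ and $\Theta e\ge\frac{d_1}2e^2-C\varrho^2$. We test the equation with $\Psi=(1-\Delta)^{-1}e$, where the inverse is taken with Neumann conditions. Since $\int_\Omega\Psi^2\le\int_\Omega e\Psi$, this gives
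\[
	\frac12\frac d{dt}\int_\Omega e\Psi=\int_\Omega\big(\Theta(\Psi-e)+me\Psi\big)\le-\frac{d_1}4\int_\Omega e^2+C\int_\Omega\varrho^2+C\int_\Omega e\Psi.
\]
Gronwall's lemma and \eqref{eqn overlap} yield $\int_0^T\!\int_\Omega e^2\le C_T/\beta$. As $|w_{i,\beta}-w_i|\le|e|+\varrho$, the theorem follows.
\end{proof}

\end{document}
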